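# Localization for contact manifolds without an invariant metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casselmann and Fisher proved an Atiyah–Bott–Berline–Vergne formula for torus actions on K-contact manifolds, and Lin and Sjamaar extended it to Riemannian foliations. Both results require a transverse metric invariant under the Reeb flow. We prove the formula for Reeb flows that need not preserve any transverse metric. The only global hypothesis is that the average of a metric over time $T$ has volume $o(T)$ along a sequence. This is sharp in every dimension: the formula can fail when the volume is $O(T)$.

## 1. Introduction

Let $(M,\alpha)$ be a closed connected contact manifold of dimension $2n+1\ge3$, with Reeb field $R$ and Reeb flow $\phi_t$. Let a torus $G$ act on $M$ preserving $\alpha$. For $\xi\in\mathfrak g$ put
$$h_\xi=\langle\mu,\xi\rangle=\alpha(\xi_M),\qquad d_\xi=d-\iota_{\xi_M}.$$
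Since $dh_\xi=-\iota_{\xi_M}d\alpha$, the critical points of $h_\xi$ are the points where $\xi_M=h_\xi R$. Let $Z=\operatorname{Crit}\mu=\{d\mu=0\}$. We assume that $\mu$ is not constant, since otherwise there is nothing to localize.

A form is *basic* if it is annihilated by $\iota_R$ and $L_R$. A *cocycle* is a polynomial map $\eta$ from $\mathfrak g$ to the $G$-invariant basic forms with $d_\xi\eta(\xi)=0$. Cocycles represent the classes of equivariant basic cohomology. Odd-degree components do not contribute to the integrals below, so we take $\eta$ even.

### Previous results

Casselmann and Fisher [CF, Theorem 1.1] proved the following analogue of the formula of [AB, BV]. If $\alpha$ is K-contact and the $G$-fixed points have closed Reeb orbits, then
$$\int_M\alpha\wedge\eta=\sum_{C\subset Z}\int_C\frac{\alpha\wedge\eta}{e_C}.\tag{L}$$
Here $C$ runs over the components of $Z$, and $e_C$ is the equivariant basic Euler form of the normal bundle. Related formulas for Killing foliations are due to Töben [Tö] and Goertsches–Nozawa–Töben [GNT].

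The most general result I know is that of Lin and Sjamaar [LS]. It covers isometric transverse actions of abelian Lie algebras on transversely oriented Riemannian foliations of compact manifolds whose Molino structure bundle has trivial determinant. It needs no closed-leaf assumption. Their introduction raises the problem of localization for foliations that are not Riemannian.

The recent formulas of [JYC] and [MN] concern orbifolds and cosymplectic manifolds. In the cosymplectic case $\alpha$ is itself equivariantly closed, so the difficulty treated here does not arise.

### New results

For a Riemannian metric $g$ on $M$ put
$$g_T=\frac1T\int_0^T\phi_t^*g\,dt,\qquad v(T)=\operatorname{vol}(M,g_T),\qquad \Gamma(T)=\max_{|t|\le T}\|D\phi_t\|_\infty .$$
Changing $g$ changes $v$ and $\Gamma$ by bounded factors. Both are bounded if the Reeb foliation is Riemannian. Our hypothesis is
$$\liminf_{T\to\infty}\frac{v(T)}{T}=0.\tag{V}$$

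To define the right side of (L) we use two conditions on finite jets along $Z$.

- $Z$ is *nondegenerate* if it is a finite disjoint union of closed connected submanifolds $C$, and for each $C$ some $h_\xi$ has nondegenerate Hessian on the normal bundle of $C$.
- A component $C$ is *tame* if some metric $g$ near $C$ satisfies $L_Rg=O(r^{\dim C})$, where $r$ is the distance to $C$.

Both hold automatically for K-contact forms. Indeed, $Z\cap\mu^{-1}(p)$ is then the common zero set of the commuting Killing fields $\xi_M-\langle p,\xi\rangle R$.

For an even form $u$ with degree-zero part $q$, write $f(u)=\sum_j f^{(j)}(q)(u-q)^j/j!$. Given a cocycle $\eta$, define a compactly supported distribution on $\mathbb R$, of order at most $n$, by
$$D_\xi(f)=\int_M\alpha\wedge\eta(\xi)\wedge f(h_\xi-d\alpha).$$
Thus $D_\xi(1)$ is the left side of (L).

**Theorem A.** *Assume* (V), *and let $\eta$ be a cocycle.*

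1. *For every $\xi$, the distribution $D_\xi$ is supported in $h_\xi(Z)$. If $\eta$ vanishes near $Z$, then $\int_M\alpha\wedge\eta=0$. No hypothesis on $Z$ is needed.*
2. *If $Z$ is nondegenerate and its components are tame, then* (L) *holds as an identity of rational functions on $\mathfrak g$.*
3. *Suppose that $h_\xi$ is Morse–Bott and its critical manifolds are circles, not necessarily tame. Then*
$$\int_M\alpha\wedge\eta(\xi)=(2\pi)^n\sum_{C\subset\operatorname{Crit}h_\xi}\frac{i^{\lambda_C}\,\ell_C}{\sqrt{|\det Q_C|}}\;\eta(\xi)_{[0]}(C).$$
*Here $\ell_C$ is the Reeb period of $C$, $Q_C$ is the Hessian of $h_\xi$ in a symplectic basis of $\ker\alpha$, $\lambda_C$ is its index, and $[0]$ denotes the degree-zero part.*

Part 2 contains the theorem of [CF]. Under a pointwise growth bound, tameness is automatic.

**Theorem B.** *Suppose that $\liminf_{T\to\infty}\Gamma(T)\,T^{-1/(16n^2)}<\infty$, that $Z$ is nondegenerate, and that the $G$-fixed points have closed Reeb orbits. Then* (V) *holds and every component of $Z$ is tame. Hence* (L) *holds.*

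The third theorem shows that the rate in (V) is optimal and that the extension is strict.

**Theorem C.**

1. *For every $n\ge1$ there are circle-invariant contact forms on $S^{2n+1}$, arbitrarily $C^\infty$-close to the standard one, for which $Z$ is nondegenerate and tame and $v(T)=O(T)$, but* (L) *fails.*
2. *Let $n\ge2$, and let $\omega:[0,\infty)\to[2,\infty)$ be continuous, nondecreasing and unbounded. There is a contact form on $S^{2n+1}$, invariant under the Hopf action, with $Z$ nondegenerate and $\Gamma\le\omega$, whose Reeb foliation is not Riemannian.*

For $\omega(T)=2+\log(1+T)$, Theorem B applies to the forms in part 2, while [CF], [GNT] and [LS] do not.

I do not claim that the exponent in Theorem B is optimal. Foliations with higher-dimensional leaves, and the reduction formulas that [CF] deduce from (L), are not treated here.

The main new ingredient is the averaging estimate of §3. Several other ingredients are classical. The auxiliary one-form and its rescaling come from the usual proof of localization [BV; BGV, Chapter 7]. Oscillation in the Lie algebra variable is an idea of Witten [Wi] and Paradan [Pa]. The comparison with stationary phase follows Duistermaat and Heckman [DH].

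## 2. An identity for non-invariant one-forms

We omit wedge signs. The form $d_\xi\alpha=d\alpha-h_\xi$ is basic and $d_\xi$-closed. The map $f\mapsto f(u)$ is multiplicative and obeys the chain rule for $d_\xi$ and $\iota_R$.

**Lemma 1.** *Let $\zeta$ be an even basic form with $d_\xi\zeta=0$. Let $\theta$ be a $G$-invariant one-form with $\theta(R)=0$, and put $u=-d_\xi\theta=\theta(\xi_M)-d\theta$. Let $k$ be a smooth function, entire if $\theta$ is complex. Then*
$$\int_M\alpha\,\zeta\,u\,k(u)=-\int_M\alpha\,(d_\xi\alpha)\,\zeta\,\theta\,(L_R\theta)\,k'(u).\tag{1}$$
*The same holds on an open subset in which $k(u)$ has compact support.*

*Proof.* Invariance of $\theta$ gives $d_\xi u=0$. Hence
$$d_\xi\big(\alpha\zeta\theta k(u)\big)=(d_\xi\alpha)\zeta\theta k(u)+\alpha\zeta uk(u).$$
The left side has integral zero by Stokes' theorem. Any form $\beta$ has the same top-degree part as $\alpha\,\iota_R\beta$. Apply this to $\beta=(d_\xi\alpha)\zeta\theta k(u)$. Since $\iota_Ru=-L_R\theta$, we have $\iota_R\beta=(d_\xi\alpha)\zeta\theta(L_R\theta)k'(u)$. ∎

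For a tangent vector $w$ write $\bar w=w-\alpha(w)R$. For a $G$-invariant metric $g$ define
$$\theta_\xi(w)=g(\bar\xi_M,\bar w).$$
This form is $G$-invariant and linear in $\xi$. It satisfies
$$\theta_\xi(R)=0,\qquad\theta_\xi(\xi_M)=|\bar\xi_M|^2,\qquad (L_R\theta_\xi)(w)=(L_Rg)(\bar\xi_M,\bar w).\tag{2}$$

## 3. The averaging estimate

**Proposition 2.** *Assume* (V). *Let $K\subset M\setminus Z$ be compact and Reeb-invariant. Let $\zeta(\xi)$ be a smooth family of even basic forms, defined for $\xi$ in an open set $W\subset\mathfrak g$ and supported in $K$, with $d_\xi\zeta(\xi)=0$. Then $\int_M\alpha\,\zeta(\xi)=0$ for all $\xi\in W$.*

*Proof.* Fix a $G$-invariant metric $g$.

**Step 1: choice of a one-form.** There are finitely many isotropy algebras. By continuity, it suffices to treat a point $\xi\in W$ lying in no proper isotropy algebra. Choose $\xi'$ outside $\mathbb R\xi+\mathfrak h$ for every isotropy algebra $\mathfrak h$ of codimension at least two.

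Suppose that $\bar\xi_M$ and $\bar\xi'_M$ both vanish at $x$. Then $\xi$ and $\xi'$ are linearly dependent modulo $\mathfrak g_x$, so $\mathfrak g_x$ has codimension at most one. Hence $\mathfrak g=\mathfrak g_x+\mathbb R\xi$, and $x\in Z$. So the two fields have no common zero in $K$.

For $\lambda$ in a small compact interval $I$ about $0$, put
$$\xi_\lambda=\xi+\lambda\xi',\qquad\theta=\theta_{\xi_\lambda}+i\theta_{\xi'},\qquad q=\theta\big((\xi_\lambda)_M\big).$$
Then $\operatorname{Re}q=|\bar\xi_M+\lambda\bar\xi'_M|^2$ and $\partial_\lambda\operatorname{Im}q=|\bar\xi'_M|^2$. Thus for some $\delta>0$,
$$\operatorname{Re}q\ge0,\qquad\operatorname{Re}q+\partial_\lambda\operatorname{Im}q\ge\delta\qquad\text{on }K\times I.\tag{3}$$

**Step 2: averaging.** Fix $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. Put
$$\theta_T=\frac1T\int\rho(t/T)\,\phi_t^*\theta\,dt,\qquad\text{so that}\qquad L_R\theta_T=-\frac1{T^2}\int\rho'(t/T)\,\phi_t^*\theta\,dt.$$
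The form $\theta_T$ is $G$-invariant and annihilates $R$. The function $q_T=\theta_T((\xi_\lambda)_M)$ is the corresponding average of $q$. It satisfies (3) because $K$ is invariant. It is a polynomial of degree at most two in $\lambda$, with coefficients bounded uniformly on $M$ and in $T$.

Let $w_1,w_2,\dots$ be $g_T$-unit vectors at a point. This means that $\frac1T\int_0^T|D\phi_tw_j|_g^2\,dt=1$. The Cauchy–Schwarz inequality gives
$$\theta_T(w_1)=O(1),\qquad d\theta_T(w_1,w_2)=O(1),\qquad (L_R\theta_T)(w_1)=O(1/T).\tag{4}$$
Also, for some $t\in[0,T]$ we have $\sum_{j=1}^p|D\phi_tw_j|_g^2\le p$. Hence every Reeb-invariant $p$-form $\beta$ satisfies
$$|\beta(w_1,\dots,w_p)|\le p^{p/2}\|\beta\|_{\infty,g}.\tag{5}$$
This applies to $\alpha$, $d_{\xi_\lambda}\alpha$ and $\zeta(\xi_\lambda)$. The bounds (4) and (5) are uniform in $T$, in $\lambda$ and in the point. They also hold for all $\lambda$-derivatives of these forms.

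**Step 3: the estimate.** Apply Lemma 1 with $u_T=q_T-d\theta_T$ and $k(z)=\int_0^\tau e^{-tz}dt$. Writing $\zeta=\zeta(\xi_\lambda)$, we obtain
$$\int_M\alpha\zeta=\int_M\alpha\zeta e^{-\tau u_T}+\int_0^\tau t\int_M\alpha\,(d_{\xi_\lambda}\alpha)\,\zeta\,\theta_T\,(L_R\theta_T)\,e^{-tu_T}\,dt.\tag{6}$$

We use nonstationary phase for complex phases [Hö, Theorem 7.7.1] in the following form. Suppose $q$ ranges over a bounded subset of $C^\infty(I)$, with $\operatorname{Re}q\ge0$ and $|q'|^2+\operatorname{Re}q$ bounded below by a positive constant. Then for $a$ supported in a fixed compact subset of the interior of $I$,
$$\Big|\int ae^{-tq}d\lambda\Big|\le c_l(1+t)^{-l}\|a\|_{C^l}\qquad(t\ge0,\ l\in\mathbb N).$$
By (3), this applies to $q_T(x,\cdot)$ uniformly in $x\in K$ and in $T$.

Multiply (6) by a test function $\psi(\lambda)$, and evaluate the top-degree forms on a $g_T$-orthonormal frame. By (4) and (5), each integrand is a finite sum of terms $t^ja(\lambda)e^{-tq_T}$, where $t=\tau$ in the first integral. Every $C^l$ norm of $a$ is $O(1)$ in the first integral and $O(1/T)$ in the second. Integrating over $\lambda$, then over $M$ and $t$, gives
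$$\Big|\int\psi(\lambda)\int_M\alpha\,\zeta(\xi_\lambda)\,d\lambda\Big|\le c\,v(T)\Big(\frac1\tau+\frac1T\Big),$$
with $c$ independent of $\tau$ and $T$. Let $\tau\to\infty$ and then use (V). The left side vanishes for every $\psi$, which proves the proposition. ∎

**Proof of Theorem A(1).** If $\eta$ vanishes near $Z$, apply Proposition 2 to $\zeta=\eta$. The support of a basic form is Reeb-invariant.

Now let $f\in C_c^\infty(\mathbb R)$ have support disjoint from $h_{\xi_0}(Z)$. For a small closed ball $B$ about $\xi_0$, the set
$$K=\{x:\ h_\xi(x)\in\operatorname{supp}f\text{ for some }\xi\in B\}$$
is compact, Reeb-invariant and disjoint from $Z$. Apply Proposition 2 to $\zeta(\xi)=\eta(\xi)f(h_\xi-d\alpha)$ to get $D_{\xi_0}(f)=0$. ∎

## 4. The contribution of a tame component

This section does not use (V). Let $C$ be a nondegenerate tame component, with $\mu(C)=p$ and $\dim C=N$. Choose $g$ with $L_Rg=O(r^N)$. After averaging over $G$, we may assume that $g$ is $G$-invariant.

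### 4.1. The Euler form

The field $V_\xi=\xi_M-\langle p,\xi\rangle R$ vanishes on $C$. Its linearization $A_\xi\in\operatorname{End}(TM|_C)$ annihilates $TC$. It is skew, because $L_{V_\xi}g=0$ at points of $C$. It therefore preserves $\nu=TC^\perp$.

Differentiating $\alpha(V_\xi)=h_\xi-\langle p,\xi\rangle$ and $dh_\xi=-\iota_{V_\xi}d\alpha$ along $C$ gives
$$\alpha\circ A_\xi=0,\qquad\operatorname{Hess}h_\xi=-d\alpha(A_\xi\,\cdot,\cdot).$$
Thus the normal Hessian is nondegenerate exactly when $A_\xi|_\nu$ is invertible. Using such a $\xi$, we see that $\nu\subset\ker\alpha$ and that $\nu$ is $d\alpha$-orthogonal to $TC$. Hence $C$ is a contact submanifold and $\nu$ is a symplectic bundle, of rank $2m=2n+1-N$. We orient both accordingly, and from now on regard $A_\xi$ as acting on $\nu$.

The linearized Reeb flow acts isometrically on $\nu$. Let $R^0$ be its generator on the total space. Call a metric connection on $\nu$ *admissible* if it is invariant under $G$ and under this flow, and $R^0$ is horizontal.

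Admissible connections exist. If $N=1$, take the unique connection for which $R^0$ is horizontal. If $N\ge3$, the flow preserves the one-jet of $g$ along $C$, so it preserves the Levi-Civita normal connection. The vertical part of $R^0$ is then an invariant skew endomorphism $E$, and subtracting $\alpha\otimes E$ gives an admissible connection.

Let $\nabla$ be admissible, with curvature $F$. Then $F$ is basic. The flow of $V_\xi$ acts on $\nu$ by $e^{tA_\xi}$ and preserves $\nabla$, so $\nabla A_\xi=0$ and $[F,A_\xi]=0$. Define
$$e_C(\xi)=(2\pi)^{-m}\operatorname{Pf}(A_\xi-F),$$
with the convention $\frac1{m!}\langle B\,\cdot,\cdot\rangle^m=\operatorname{Pf}(B)\,\mathrm{vol}$. This is the usual equivariant basic Euler form. It is closed and basic. Its degree-zero part is a nonzero polynomial in $\xi$ and is constant on $C$.

Admissible connections form an affine space. By Chern–Weil transgression, changing $\nabla$ changes $1/e_C$ by $d\gamma$ with $\gamma$ basic. If $\zeta$ is a closed basic form on $C$, then $\int_C\alpha\,d\gamma\,\zeta=\int_Cd\alpha\,\gamma\,\zeta=0$, since basic forms have no top-degree part. So $\int_C\alpha\zeta/e_C$ does not depend on $\nabla$.

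### 4.2. A cutoff form

Fix $\xi$ such that $A=A_\xi$ is invertible. Put
$$h=h_\xi,\qquad c=h(C),\qquad\theta=\theta_\xi,\qquad q=\theta(\xi_M),\qquad u=q-d\theta.$$
Use the exponential map to identify a small tubular neighbourhood $U$ of $C$, equivariantly, with a neighbourhood of the zero section of $\nu$. Let $y$ denote the fibre variable. Since $\bar\xi_M=Ay+O(r^2)$, formula (2) gives
$$\theta=O(r),\qquad q\asymp r^2,\qquad L_R\theta=O(r^{N+1}).\tag{7}$$

Choose a smooth $f$ equal to $1$ on $(-\infty,a/2]$ and to $0$ on $[a,\infty)$, with $a>0$ small. For $0<\varepsilon\le1$, the form $P_\varepsilon=f(u/\varepsilon^2)$ has compact support in $U$ and equals $1$ near $C$.

**Lemma 3.** *If $\zeta$ is even, basic and $d_\xi$-closed, then*
$$\lim_{\varepsilon\to0}\int_U\alpha\zeta P_\varepsilon=\int_C\frac{\alpha\zeta}{e_C(\xi)}.$$

*Proof.* Let $\delta_\varepsilon$ be fibrewise multiplication by $\varepsilon$. In a local trivialization, the components of $\theta$ along $C$ are $O(r^2)$, because $Ay\perp TC$ and $R$ is tangent to $C$. The fibre part of $\theta$ is $\langle Ay,dy\rangle+O(r^2)$. Hence
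$$\theta^0=\lim_{\varepsilon\to0}\varepsilon^{-2}\delta_\varepsilon^*\theta$$
exists in $C^\infty_{\rm loc}(\nu)$. It is homogeneous of degree two, restricts to $\langle Ay,dy\rangle$ on fibres, and is $G$-invariant.

Since $\delta_\varepsilon^*R\to R^0$, we have $\theta^0(R^0)=0$ and $L_{R^0}\theta^0=\lim\varepsilon^{-2}\delta_\varepsilon^*L_R\theta$. If $N\ge3$, this limit is zero by (7). If $N=1$, it vanishes on vertical vectors by (7), and it vanishes on $R^0$, so it is again zero.

Take an admissible connection $\nabla$. Then
$$\theta^0-\langle Ay,\nabla y\rangle=\langle By,y\rangle,$$
where $B$ is a one-form on $C$ with values in symmetric endomorphisms. It is invariant under $G$ and the Reeb flow, and $B(R)=0$. Invariance under $e^{tA}$ gives $[A,B]=0$, so $A^{-1}B$ is skew. Replacing $\nabla$ by the admissible connection $\nabla-A^{-1}B$, we may assume that $\theta^0=\langle Ay,\nabla y\rangle$.

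It follows that
$$\varepsilon^{-2}\delta_\varepsilon^*u\longrightarrow u^0=\langle Ay,(A-F)y\rangle-2\omega_A,$$
where $\omega_A$ is the vertical two-form $\langle A\,\cdot,\cdot\rangle$. The forms $\delta_\varepsilon^*P_\varepsilon$ have supports in a fixed compact set and converge to $f(u^0)$. The forms $\delta_\varepsilon^*(\alpha\zeta)$ converge to the pullback of $\alpha\zeta|_C$. It remains to show that the fibre integral of $f(u^0)$ is $1/e_C$.

That fibre integral equals
$$(-2)^m\operatorname{Pf}(A)\int_{\mathbb R^{2m}}f^{(m)}(\langle Sy,y\rangle)\,dy,\qquad S=A^{\mathsf T}(A-F).$$
For a positive symmetric matrix $S$, polar coordinates and $f(0)=1$ give
$$\int_{\mathbb R^{2m}} f^{(m)}(\langle Sy,y\rangle)\,dy=(-\pi)^m(\det S)^{-1/2}.$$
By Taylor expansion, this remains true after adding the symmetric nilpotent term $-A^{\mathsf T}F$ to $A^{\mathsf T}A$. Finally, $(\det S)^{1/2}=\operatorname{Pf}(A)\operatorname{Pf}(A-F)$. So the fibre integral is $(2\pi)^m/\operatorname{Pf}(A-F)$. ∎

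**Lemma 4.** *For a cocycle $\eta$, as $s\to+\infty$,*
$$\int_U\alpha\,\eta(\xi)\,e^{is(d\alpha-h+c)}P_1=\int_C\frac{\alpha\,\eta(\xi)\,e^{is\,d\alpha}}{e_C(\xi)}+O(s^{-1/2}).$$

*Proof.* Apply Lemma 1 on $U$ with
$$\zeta=\eta(\xi)e^{is(d\alpha-h+c)},\qquad k_\varepsilon(t)=\frac{f(t)-f(t/\varepsilon^2)}t.$$
The left side of (1) is $\int_U\alpha\zeta(P_1-P_\varepsilon)$.

We have $k_\varepsilon^{(j)}(t)=O(t^{-1-j})$ uniformly in $\varepsilon$. By (7), the term on the right of (1) containing $(d\theta)^j$ is therefore $O(r^{b})$, where $b=N-2j-2$. For degree reasons $j\le n-1$, so
$$b+2m=2n-1-2j>0.$$
Thus $r^b$ is integrable near $C$.

Let $\varepsilon\to0$ with $s$ fixed. By dominated convergence and Lemma 3, the difference between the two integrals in the statement is
$$-\int_{U\setminus C}\alpha\,(d_\xi\alpha)\,\zeta\,\theta\,(L_R\theta)\,k'(u),\qquad k(t)=f(t)/t.$$
Expanding $e^{is\,d\alpha}$ writes this as a finite sum of terms
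$$s^l\int_{U\setminus C} a_{jl}\,e^{-is(h-c)}\,d\mathrm{vol},\qquad j+l\le n-1.$$
Here $a_{jl}$ is independent of $s$ and vanishes outside a compact subset of $U$. Its derivatives of order $\sigma$ are $O(r^{b-\sigma})$.

Split each integral with a smooth cutoff at $r\asymp s^{-1/2}$. The inner part is $O(s^{-(b+2m)/2})$ by absolute integration. In the outer part, integrate by parts $\sigma$ times along $\nabla h/|\nabla h|^2$, using $|\nabla h|\asymp r$. For large $\sigma$ the result is bounded by a constant times
$$s^{-\sigma}\int_{s^{-1/2}}^\infty r^{b-2\sigma+2m-1}dr=O(s^{-(b+2m)/2}).$$
Each term is therefore $O(s^{l+j-n+1/2})=O(s^{-1/2})$. ∎

## 5. Proof of the localization formulas

For a general invariant contact form, $h_\xi$ can have critical points outside $Z$ for an open set of $\xi$. The next lemma avoids them on one level at a time.

**Lemma 5.** *Let $p\in\mu(Z)$. There is a nonempty open set $W_p\subset\mathfrak g$ such that, for $\xi\in W_p$, every critical point of $h_\xi$ on the level $\langle p,\xi\rangle$ lies in $Z$.*

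*Proof.* Such a point is a zero of $V_\xi=\xi_M-\langle p,\xi\rangle R$. If $p=0$, let $W_p$ be the complement of the proper isotropy algebras. The zeros of $V_\xi$ are then $G$-fixed, so they lie in $Z$.

If $p\ne0$, then $\mathfrak h=\ker p$ is the isotropy algebra of any point of $Z\cap\mu^{-1}(p)$. It is therefore the Lie algebra of a subtorus $H$. Choose $\xi_0\in\mathfrak h$ generating a dense subgroup of $H$. Then $V_{\xi_0}=(\xi_0)_M$ vanishes exactly on $M^H$, with invertible normal linearization.

Every $V_\xi$ is $H$-invariant, hence tangent to $M^H$. In tubular coordinates about $M^H$, its normal component therefore has length at least $(c_1-c_2|\xi-\xi_0|)\operatorname{dist}(\cdot,M^H)$, with $c_1>0$. Outside the tubular neighbourhood, $V_{\xi_0}$ is bounded away from zero. So for $\xi$ near $\xi_0$, all zeros of $V_\xi$ lie in $M^H$.

If moreover $\xi\notin\mathfrak h$, then $\mathfrak g=\mathfrak h+\mathbb R\xi$, and these zeros lie in $Z$. ∎

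**Proof of Theorem A(2).** The set $\mu(Z)$ is finite. Consider $\xi$ for which the numbers $\langle p,\xi\rangle$, $p\in\mu(Z)$, are distinct. By part 1,
$$D_\xi(f)=\sum_{p\in\mu(Z)}\sum_{j=0}^na_{p,j}(\xi)\,f^{(j)}(\langle p,\xi\rangle).$$
The moments $D_\xi(t^l)$ are polynomials in $\xi$. Hermite interpolation therefore shows that each $a_{p,j}$ is a rational function of $\xi$. Since $D_\xi(1)=\sum_pa_{p,0}(\xi)$, it suffices to prove, for each $p$, that
$$a_{p,0}(\xi)=\sum_{\mu(C)=p}\int_C\frac{\alpha\,\eta(\xi)}{e_C(\xi)}.\tag{8}$$

Both sides are rational. We may thus assume that $\xi\in W_p$ and that $A_\xi$ is invertible on every component. Put $h=h_\xi$ and $c=\langle p,\xi\rangle$. The critical set of $h$ on the level $c$ is the union of the components with $\mu(C)=p$. They are nondegenerate, so by compactness $c$ is an isolated critical value.

Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $c$, with no other critical value in its support. Evaluating $D_\xi$ on $\chi(t)e^{-is(t-c)}$ gives
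$$\sum_ja_{p,j}(\xi)(-is)^j=\int_M\alpha\,\eta(\xi)\,\chi(h-d\alpha)\,e^{is(d\alpha-h+c)}.\tag{9}$$

Near all critical points of $h$, the form $\chi(h-d\alpha)$ agrees with the sum of the forms $P_1$ attached to the components with $\mu(C)=p$. By nonstationary phase, replacing it by that sum changes (9) by $O(s^{-\infty})$. Lemma 4 now gives
$$\sum_ja_{p,j}(\xi)(-is)^j=\sum_{\mu(C)=p}\int_C\frac{\alpha\,\eta(\xi)\,e^{is\,d\alpha}}{e_C(\xi)}+O(s^{-1/2}).$$
Both sums are polynomials in $s$, so they are equal. Setting $s=0$ proves (8). ∎

**Proof of Theorem A(3).** The function $h=h_\xi$ has finitely many critical values. For each of them, say $c$, choose $\chi$ as above. By part 1, the right side of (9) is a polynomial in $s$. The values of these polynomials at $s=0$ add up to $D_\xi(1)$.

Expand $e^{is\,d\alpha}$ and apply stationary phase in the $2n$ directions normal to each critical circle. Terms containing $s^l$ with $l<n$ tend to zero. The remaining term is
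$$(is)^n\int_M\chi(h)\,\eta(\xi)_{[0]}\,e^{-is(h-c)}\,\frac{\alpha\,(d\alpha)^n}{n!}.$$
By Reeb invariance, $\eta(\xi)_{[0]}$ and $\det Q_C$ are constant on each circle $C$. The signature of $Q_C$ is $2n-2\lambda_C$. Hence the contribution of $C$ tends to
$$i^n(2\pi)^n\,e^{-i\pi(2n-2\lambda_C)/4}\,\frac{\ell_C\,\eta(\xi)_{[0]}(C)}{\sqrt{|\det Q_C|}},$$
which is the stated summand. A polynomial with a finite limit at $+\infty$ is constant, and the formula follows. ∎

## 6. Slow growth implies tameness

We first show that slow growth forces linearizability to finite order.

**Lemma 6.** *Let $\psi$ be a diffeomorphism of $M$, and put $\gamma_J=\max_{|j|\le J}\|D\psi^j\|_\infty$. Suppose that $\gamma_J=O(J^{1/(16n^2)})$ along a sequence $J\to\infty$. Then every fixed point of $\psi$ is the origin of coordinates in which*
$$\psi(y)=Ly+O(|y|^{2n+1}),\qquad L\text{ orthogonal}.$$

*Proof.* An eigenvalue off the unit circle, or a nontrivial Jordan block, would force $\gamma_J$ to grow at least linearly. So the linear part $L$ is orthogonal in suitable coordinates.

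Suppose inductively that $2\le k\le2n$ and
$$\psi(y)=L\big(y+W(y)\big)+O(|y|^{k+1}),$$
with $W$ a homogeneous polynomial map of degree $k$. The operator $P\mapsto L^{-1}\circ P\circ L$ on such maps has bounded powers, so it is semisimple. The usual Poincaré–Dulac substitution $y\mapsto y+P(y)$ therefore arranges that $W\circ L=L\circ W$. We show that then $W=0$.

Euler's identity and Taylor expansion give
$$D\psi(y)\,y=\psi(y)+(k-1)W(\psi(y))+O(|y|^{k+1}),$$
$$D\psi(y)\,W(y)=W(\psi(y))+O(|y|^{2k}).$$

Take $J$ in the given sequence, and put $\gamma=\gamma_J$ and $r=J^{-2/(2k-1)}$. Then $Jr^k=r^{1/2}$. Since $4k^2-1<16n^2$, we also have
$$\gamma^{2k+1}r=o(r^{1/2}).\tag{10}$$

Let $y=rz$ for a fixed unit vector $z$. For $0\le j\le J$, the points $y_j=\psi^j(y)$ satisfy $|y_j|=O(\gamma r)=o(1)$, so they stay in the chart. Put
$$e_j=D\psi^j(y)^{-1}y_j,\qquad w_j=D\psi^j(y)^{-1}W(y_j).$$
The two expansions above give
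$$e_j-e_{j+1}=(k-1)w_{j+1}+O(\gamma^{k+2}r^{k+1}),\qquad w_{j+1}-w_j=O(\gamma^{2k+1}r^{2k}).$$
Sum over $j$, using $e_j=O(\gamma^2r)$ and $w_0=r^kW(z)$. This yields
$$(k-1)Jr^k|W(z)|=O\big(\gamma^2r+J\gamma^{k+2}r^{k+1}+J^2\gamma^{2k+1}r^{2k}\big)=O(\gamma^{2k+1}r).$$
The left side is $(k-1)r^{1/2}|W(z)|$. By (10), $W(z)=0$. ∎

**Proof of Theorem B.** Since $v(T)=O(\Gamma(T)^{2n+1})$ and $2n+1<16n^2$, condition (V) holds.

Let $C$ be a component of $Z$. We first find $\tau>0$ such that $\psi=\phi_\tau$ fixes $C$ pointwise.

- If $\mu(C)\neq0$, choose $\xi$ in the integral lattice with $c=h_\xi(C)\ne0$. Then $R=\xi_M/c$ on $C$, so the flow on $C$ is periodic.
- If $\mu(C)=0$, then $C$ is a component of $M^G$. It is a closed contact manifold all of whose Reeb orbits are closed. By Wadsley's theorem [Wa], these orbits have a common period.

Lemma 6 applies to $\psi$ at every $x\in C$. In its coordinates, $D\psi(y)=L+O(|y|^{2n})$. So the characteristic polynomial of $D\psi$ has zero derivative along $C$, and the spectrum of $L$ is independent of $x$.

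Let $\mathcal J_x$ be the space of germs of symmetric two-tensors at $x$, modulo those that are $O(|y|^{2n})$. On $\mathcal J_x$ we have $\psi^*=L^*$. This operator is semisimple, and its eigenvalues are products of eigenvalues of $L$. They form a finite set $\Sigma$, closed under conjugation and independent of $x$. Define the real polynomial
$$\Pi(z)=\prod_{\sigma\in\Sigma\setminus\{1\}}\frac{z-\sigma}{1-\sigma}.$$
On every $\mathcal J_x$, the operator $\Pi(\psi^*)$ is the spectral projection onto the invariants of $\psi^*$.

For any metric $g$, the smooth tensor $g'=\Pi(\psi^*)g$ therefore satisfies $\psi^*g'-g'=O(r^{2n})$, where $r$ is again the distance to $C$. At $x\in C$, it is the average of $g_x$ over the compact closure of $\{L^j\}$, so it is positive definite. Hence
$$g''=\frac1\tau\int_0^\tau\phi_t^*g'\,dt$$
is a metric near $C$, and
$$L_Rg''=\frac{\psi^*g'-g'}\tau=O(r^{2n}).$$
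Since $\dim C\le2n$, the component $C$ is tame. Theorem A(2) now gives (L). ∎

## 7. Sharpness and non-Riemannian examples

Let $\alpha_0=\frac i2\sum_{j=0}^n(z_j\,d\bar z_j-\bar z_j\,dz_j)$ on $S^{2n+1}$, with Reeb field $R_0$ and round metric $g$. For $a\in\mathbb R^{n+1}$ put
$$\rho_a(z)=(e^{ia_j}z_j)_j,\qquad H_a=\sum_ja_j|z_j|^2.$$

Let $H$ be a positive function on $\mathbb{CP}^n$. The Reeb field of $\alpha_0/H$ is the field $R$ determined by
$$\alpha_0(R)=H,\qquad\iota_Rd\alpha_0=-dH.$$
Its flow preserves $\alpha_0$ and $R_0$, and covers the Hamiltonian flow $\phi^H_t$ on $\mathbb{CP}^n$. For the quotient metric we therefore have
$$\|D\phi_t\|_\infty=\max\big(1,\|D\phi_t^H\|_\infty\big).\tag{11}$$

**Proof of Theorem C(1).** Let $b=(0,1,\dots,n)$, let $G$ be the circle $\{\rho_{tb}\}$ with generator $Y$, and put $y=H_b$. Choose a smooth function $F:[0,n]\to(0,1]$ that equals $1$ near each integer, is not identically $1$, and is $C^\infty$-close to $1$. Put $\alpha=\alpha_0/F(y)$.

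The moment map is $y/F(y)$, a function of $y$ with positive derivative. So $Z$ consists of the $n+1$ coordinate circles, on which $y=0,1,\dots,n$. Near $Z$ we have $\alpha=\alpha_0$. Hence $Z$ is nondegenerate and tame.

The Reeb field is
$$R=\big(F(y)-yF'(y)\big)R_0+F'(y)Y.$$
Thus $\phi_t(z)=\rho_{t\,w(y(z))}(z)$ for a smooth function $w$. Differentiating gives
$$\phi_t^*g\le2g+c\,t^2\,dy\otimes dy.$$
The growing term has rank one, so $v(T)=O(T)$.

Take $\eta(\xi)=(d_\xi\alpha)^n$. The right side of (L) is the same as for $\alpha_0$. By Theorem A(2) applied to $\alpha_0$, it equals $\int\alpha_0(d\alpha_0)^n$. The left side is
$$\int F(y)^{-n-1}\alpha_0(d\alpha_0)^n>\int\alpha_0(d\alpha_0)^n.$$
So (L) fails. ∎

**Proof of Theorem C(2).** We use the conjugation method of Anosov and Katok [AK]. See [Bo, Fu] for slowly growing diffeomorphisms and [LRS] for the method in symplectic dynamics.

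Fix $a_0\in\mathbb Q^{n+1}$ with distinct positive entries. Choose $\epsilon>0$ such that every function within $C^2$-distance $\epsilon$ of $H_{a_0}$ on $\mathbb{CP}^n$ is positive and Morse.

We construct vectors $a_k\in\mathbb Q^{n+1}$, symplectomorphisms $\Psi_k$ with $\Psi_0=\mathrm{id}$, and times $t_k$. The Hamiltonians $H^k=H_{a_k}\circ\Psi_k$ have flows $\phi_t^k=\Psi_k^{-1}\rho_{ta_k}\Psi_k$. We require:

- (a) $\|D\phi^k_t\|_\infty<\omega(|t|)$ for all $t$;
- (b) $\|D\phi^k_{t_j}\|_\infty>j$ for $1\le j\le k$;
- (c) $\|H^k-H^{k-1}\|_{C^{k+1}}<2^{-k}\epsilon$ for $k\ge1$.

These hold for $k=0$. Suppose they hold at stage $k$.

*Choice of $\Psi_{k+1}$.* Choose $x\in\mathbb{CP}^n$ with all coordinates nonzero. Its orbit under $\rho_{ta_k}$ is closed, while its torus orbit has dimension $n\ge2$. So some point $x'=\rho_b(x)$ lies off the closed orbit.

Put $I=|z_1|^2$. Choose a $\rho_{ta_k}$-invariant Hamiltonian that equals $\frac12(I-I(x))^2$ near $x$ and vanishes near $x'$. Its flow $\Lambda_\tau$ preserves $H_{a_k}$, fixes $x$, and is the identity near $x'$. With $X_I$ the Hamiltonian field of $I$, we have
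$$D(\Lambda_\tau^{-1}\rho_b\Lambda_\tau)(x)=D\rho_b(x)\circ(1+\tau X_I\otimes dI),$$
which is unbounded in $\tau$. For large $\tau$, the map $\Psi_{k+1}=\Lambda_\tau\Psi_k$ therefore satisfies
$$H_{a_k}\circ\Psi_{k+1}=H^k,\qquad\|D(\Psi_{k+1}^{-1}\rho_b\Psi_{k+1})\|_\infty>k+1.\tag{12}$$

*Choice of $a_{k+1}$.* The derivatives of $\Psi_{k+1}^{-1}\rho_{ta}\Psi_{k+1}$ are bounded independently of $a$ and $t$. So (a) holds for all $a$ once $|t|$ exceeds a fixed time. By continuity it holds for the remaining $t$ when $a$ is near $a_k$. Condition (c) and the first $k$ inequalities in (b) also hold for $a$ near $a_k$.

Choose such an $a$ with rationally independent entries. Then $\{\rho_{ta}\}$ is dense in the torus. By (12), there is a time $t_{k+1}$ satisfying the last inequality in (b). Any sufficiently close rational vector $a_{k+1}$ completes the step.

*The limit.* By (c), $H^k$ converges smoothly to a positive Morse function $H$. Its flow satisfies
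$$\|D\phi^H_t\|_\infty\le\omega(|t|),\qquad\|D\phi^H_{t_j}\|_\infty\ge j.$$
Put $\alpha=\alpha_0/H$. The Hopf action has moment map $1/H$, so $Z$ is nondegenerate. By (11), $\Gamma\le\omega$ and $\Gamma$ is unbounded. An invariant transverse metric would bound $D\phi_t$ on $\ker\alpha$, and hence on $TM$. So the Reeb foliation is not Riemannian. ∎
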